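\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\PP{\overline{P}}
\def\PBgr{\overline{\mathcal B}}
\def\Pres{\mathcal P}
\def\eps{\varepsilon}

\begin{document}

\title{The right-angled Artin groups that are diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the right-angled Artin group of a finite graph is a diagram group if and only if the graph is a comparability graph with no induced cycle of length five or more. The obstruction comes from counting crossings of planar braids. We also exhibit a right-angled Artin group on 14 generators which is not a subgroup of any diagram group.
\end{abstract}

\subjclass[2020]{20F65, 20F36, 20F05}

\maketitle

\section{Introduction}

\subsection{Diagram groups}
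Let $\Pres$ be a semigroup presentation, possibly infinite. We write a relation $r$ as $r_-=r_+$, where both sides are non-empty words. The \emph{diagram groupoid} of $\Pres$ has as objects all words in the generators, including the empty one. It is generated by the morphisms $[u,r,v]\colon ur_-v\to ur_+v$, subject to the relations
\begin{equation}\label{square}
[u,r,ys_-v]\,[ur_+y,s,v]=[ur_-y,s,v]\,[u,r,ys_+v],
\end{equation}
which say that substitutions in disjoint parts of a word commute. Its morphisms are called \emph{diagrams}, and the automorphism group $D(w)=D(\Pres,w)$ of a non-empty word $w$ is a \emph{diagram group}. The theory of these groups was developed by Guba and Sapir \cite{GS1,GS2,GS3,GS4}; see \cite{Gen2} for a survey.

Thompson's group $F$ is the diagram group of $\langle x\mid x^2=x\rangle$ at the word $x$. The planar pure braid group $\PP_n$ is the diagram group of
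\begin{equation}\label{comm}
\langle 1,\ldots,n\mid ij=ji\ \text{ for } i<j\rangle
\end{equation}
at the word $12\cdots n$, as observed by Farley \cite{F}.

We compose morphisms from left to right. The identity of a word $u$ is denoted by $\eps(u)$, or just $\eps$, and the class of $u$ in the monoid presented by $\Pres$ is denoted by $[u]$. Placing $\Delta\colon u\to v$ and $\Delta'\colon u'\to v'$ side by side gives their \emph{sum} $\Delta+\Delta'\colon uu'\to vv'$. By (\ref{square}), sums are composed summand by summand.

\subsection{Right-angled Artin groups and crowns}
Let $\Gamma$ be a finite simple graph with vertex set $V$. The \emph{graph product} of groups $G_v$, $v\in V$, is their free product modulo the relations $[G_u,G_v]=1$ for adjacent $u$ and $v$. When every $G_v$ is infinite cyclic, this is the \emph{right-angled Artin group} $A(\Gamma)$.

The \emph{comparability graph} of a poset joins two distinct elements when they are comparable. A \emph{crown} in a poset is a set of $2m$ elements $a_i,b_i$, with $i\in\Z/m$ and $m\geq 3$, among which the only strict inequalities are
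$$a_i<b_{i-1}\quad\text{and}\quad a_i<b_i.$$
By transitivity, the inequalities along an induced cycle of length at least four must alternate. Hence the induced cycles of length at least five in a comparability graph are exactly the crowns.

\subsection{A criterion for $A(\Gamma)$}
The problem of deciding which of the groups $A(\Gamma)$ are diagram groups goes back to the work of Guba and Sapir; see \cite{GS2,GS4,Gen2}. They proved that the class of diagram groups is closed under free and finite direct products \cite{GS1}, that it contains $A(\Gamma)$ when $\Gamma$ is a tree \cite{GS4}, and that it does not when $\Gamma$ is an odd cycle of length at least five \cite{GS2}. Genevois \cite{Gen1} added the complements of interval graphs to the positive examples. As far as we know, the answer was unknown already for the hexagon. We solve the problem for all finite graphs.

\begin{thm}\label{main}
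The following conditions on a finite graph $\Gamma$ are equivalent:
\begin{itemize}
\item[(a)] $A(\Gamma)$ is a diagram group;
\item[(b)] $\Gamma$ is a comparability graph with no induced cycle of length five or more;
\item[(c)] every graph product of diagram groups over $\Gamma$ is a diagram group.
\end{itemize}
\end{thm}

For instance, the cycle of length $n$ gives a diagram group only for $n\leq 4$, and a bipartite graph gives one exactly when all its induced cycles are squares.

For subgroups the situation is different. Answering a question of Guba and Sapir, Genevois \cite{Gen1} embedded the right-angled Artin group of every cycle into a diagram group. To our knowledge, no right-angled Artin group without such an embedding was known. Here is one.

\begin{thm}\label{noembed}
The right-angled Artin group
$$\langle\, x_i,\,y_i\ \ (i\in\Z/7)\ \mid\ [y_i,y_j]=[y_i,x_j]=1\ \text{ for } i\neq j\,\rangle$$
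is not isomorphic to a subgroup of any diagram group.
\end{thm}

In particular, this group lies in no $\PP_n$, although every right-angled Artin group lies in a classical pure braid group \cite{KK}.

The groups $\PP_n$ with $n\leq 6$ are right-angled Artin groups \cite{MRM,M}. Genevois \cite{Gen3} proved that $\PP_n$ is not even virtually such a group for $n=7$ and for $n\geq 11$. The obstruction behind Theorem~\ref{main} gives a uniform proof, which also covers $n=8,9,10$.

\begin{thm}\label{planar}
For $n\geq 7$, no subgroup of finite index in $\PP_n$ is a right-angled Artin group.
\end{thm}

Our method comes from Mostovoy's construction of a minimal presentation for $\PP_n$ \cite{M}. He applies the Reidemeister--Schreier method to the groupoid of labelled planar braids, collapsing a subgroupoid with exactly one morphism between any two objects. The generators that remain are indexed by crossing types, and are dual to Baryshnikov's cohomology classes \cite{B}, which count the crossings of a given type. We use both halves of this idea. In Section~\ref{constr} we build such a subgroupoid from a crown-free poset, so that a graph product is left after the collapse. In Section~\ref{obstr} we attach types to elements of an arbitrary diagram group and map diagrams to labelled planar braids. A crown then produces a trivial braid with a non-zero count of crossings.

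Several other ingredients are due to Guba and Sapir. They obtained presentations of general diagram groups from spanning trees \cite{GS1,GS3}, and our insertion of one presentation into another is a variant of their diagram product \cite{GS2}. We rely on their description of centralizers. The left-to-right order that makes $\Gamma$ a comparability graph is the idea behind their theorem on odd cycles, and a similar order on hyperplanes appears in \cite{Gen1}.

\section{The construction of diagram groups}\label{constr}

\subsection{Generators via groupoids}
Take a connected groupoid with a set of generators and a base object $o$. For every object $x$ choose a morphism $t(x)\colon o\to x$, with $t(o)$ the identity. Then $\mathrm{Aut}(o)$ is generated by the elements
\begin{equation}\label{schreier}
\overline{\gamma}=t(x)\,\gamma\,t(x')^{-1},
\end{equation}
where $\gamma\colon x\to x'$ runs over the generators, and the $\overline\gamma$ satisfy every relation that the $\gamma$ do. This is the part of the Reidemeister--Schreier method \cite{H} that we need.

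\subsection{Dismantlable lattices}
A finite lattice $\Lambda$ is \emph{dismantlable} if it has a chain of sublattices $\Lambda_1\subset\cdots\subset\Lambda_n=\Lambda$ with $|\Lambda_k|=k$. By a theorem of Ajtai and of Kelly and Rival \cite{A,KR}, a finite lattice is dismantlable if and only if it contains no crown. The next lemma is essentially known (compare \cite{BG}); we include a proof.

\begin{lem}\label{lattice}
A finite poset $V$ without crowns is a subposet of a dismantlable lattice whose least and greatest elements are not in $V$.
\end{lem}

\begin{proof}
Call a square matrix of size $m\geq 3$ a \emph{cycle} if, after permuting rows and columns, its $(i,j)$ entry is $1$ for $j\equiv i-1,i \pmod m$ and $0$ otherwise.

A poset contains a crown if and only if the matrix of the relation $\leq$ has a cycle as a submatrix. Indeed, suppose that $a_i\leq b_j$ exactly when $j\in\{i-1,i\}$. Then $a_i\leq a_k$ forces $\{k-1,k\}=\{i-1,i\}$, that is, $i=k$. In the same way the $b_j$ are pairwise incomparable. Finally, $b_j\leq a_i$ would give both $a_j\leq a_i$ and $a_{j+1}\leq a_i$, which is impossible. So these elements form a crown. The converse is clear.

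Next, if a matrix of zeros and ones contains no cycle, this remains true after we append the entrywise product of any set of its rows. Otherwise, number the rows and the columns of a cycle by $1,\ldots,m$ as above, with the new row first. That row has ones in columns $1$ and $m$ and a zero in column $2$, and so does one of its factors $\rho$. Let $k\geq 3$ be the least index of a column, other than the first, in which $\rho$ has a one. Then $\rho$ and the rows $2,\ldots,k$ form a cycle in the columns $1,\ldots,k$ of the original matrix, a contradiction. The same holds for columns.

Now let $\Lambda$ consist of all intersections of the sets $\{x\in V: x\leq v\}$, including the empty intersection $V$. It is a lattice under inclusion and contains $V$ as a subposet. The columns of the matrix of the relation $x\in Y$ on $V\times\Lambda$ are products of columns of the order matrix of $V$. The rows of the order matrix of $\Lambda$ are products of rows of the matrix of $x\in Y$. Therefore $\Lambda$ has no crown. Adjoining new least and greatest elements gives a lattice that still has no crown, and hence is dismantlable.
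\end{proof}

\subsection{The groupoid of paths}
We regard a directed path in a directed graph as a word in the edges.

\begin{lem}\label{paths}
Let $\Lambda$ be a dismantlable lattice. There are a directed graph with vertex set $\Lambda$, all of whose edges go upwards, and a semigroup presentation on its edges, such that:
\begin{itemize}
\item the two sides of each relation are paths with the same endpoints;
\item there is a path from $x$ to $y$ whenever $x\leq y$;
\item for any two paths $p,q$ from $x$ to $y$ there is exactly one diagram $p\to q$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $|\Lambda|$, the case of one element being trivial. Let $\Lambda\setminus\{z\}$ be a dismantlable sublattice; call its paths, relations and diagrams \emph{old}. Since $z$ is neither a join nor a meet of two other elements, it has at most one lower cover $z'$ and at most one upper cover $z''$. Add an edge $e\colon z'\to z$ and an edge $f\colon z\to z''$, whenever these covers exist. If both exist, choose an old path $q$ from $z'$ to $z''$ and add the relation $r\colon ef=q$. The first two conditions are clear.

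A path from $z$ to $y>z$ has the form $fp$ with $p$ old. Only old relations apply to it, and they apply inside $p$. So the third condition for such paths follows by induction, and likewise for paths that end at $z$.

Let $x\leq y$ both differ from $z$. Each path from $x$ to $y$ is old or can be written uniquely as $p\,ef\,p'$. Take an old path as the base object. For an old path let $t$ be the unique old diagram that leads to it, and put
$$t(p\,ef\,p')=t(p\,q\,p')\,[p,r,p']^{-1}.$$
Then $\overline\gamma=1$ for the generators that join two old paths, by induction, and for the generators $[p,r,p']$, by definition. Any other generator applies an old relation to $p\,ef\,p'$ inside $p$ or $p'$. It enters a relation (\ref{square}) whose other three generators are of the two kinds just considered. Thus all the $\overline\gamma$ are trivial, and the paths from $x$ to $y$ form a connected groupoid with trivial automorphism groups.
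\end{proof}

\subsection{The presentation for a graph product}

\begin{lem}\label{product}
In Theorem~\ref{main}, condition {\rm (b)} implies {\rm (c)}.
\end{lem}

\begin{proof}
The graph $\Gamma$ is the comparability graph of a poset $V$ without crowns. Take a lattice $\Lambda\supset V$ as in Lemma~\ref{lattice}, and a graph and a presentation as in Lemma~\ref{paths}. Call a path \emph{full} if it goes from the least element of $\Lambda$ to the greatest. Let $G_v=D(\Pres_v,w_v)$, where the alphabets of the $\Pres_v$ are disjoint from each other and from the set of edges.

For a path $p$, form the word $\widehat p$ by inserting $w_v$ between any two consecutive edges that meet at a vertex $v\in V$. Let $\Pres$ consist of all the $\Pres_v$, together with the edges and the relations $\widehat{r}_-=\widehat{r}_+$ for all the relations $r$ of Lemma~\ref{paths}. Fix a full path $p_0$ and put $G=D(\Pres,\widehat p_0)$. We claim that $G$ is the graph product $\Pi$ of the groups $G_v$.

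The assignment $p\mapsto\widehat p$ extends to diagrams between paths. Denote by $n(p,q)\colon\widehat p\to\widehat q$ the image of the unique diagram $p\to q$. Given $g\in G_v$, choose a full path $p$ through $v$ and set
$$\iota_v(g)=n(p_0,p)\,(\eps+g+\eps)\,n(p,p_0),$$
where $g$ acts on the subword $w_v$ of $\widehat p$. This does not depend on $p$. Indeed, if two full paths $p=p_1p_2$ and $q=q_1q_2$ are split at $v$, uniqueness gives
$$n(p,q)=n(p_1,q_1)+\eps(w_v)+n(p_2,q_2),$$
and this diagram intertwines the two copies of $g$. Two comparable vertices lie on a common full path, so the homomorphisms $\iota_v$ define a homomorphism $\iota\colon\Pi\to G$.

A word $x$ with $[x]=[\widehat p_0]$ is obtained from $\widehat p$, for a unique full path $p$, by replacing each $w_v$ with a word $u_v$ equal to it modulo $\Pres_v$. Choose diagrams $t_v(u_v)\colon w_v\to u_v$ over $\Pres_v$, with $t_v(w_v)=\eps$. Let $s(x)\colon\widehat p\to x$ be the sum of these diagrams and of the identities of the edges, and put $t(x)=n(p_0,p)s(x)$.

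There are two kinds of generators $\gamma\colon x\to x'$. The first kind applies a relation $\widehat r_-=\widehat r_+$ and changes $p$ into a path $p'$. Both sides of this relation begin and end with edges. Hence $u_v=w_v$ at the inner vertices of the two subpaths involved, and the other $u_v$ are untouched. It follows that $s(x)\gamma=n(p,p')s(x')$, so $\overline\gamma=1$. The second kind applies a generator $\gamma_0\colon u_v\to u_v'$ over $\Pres_v$. In this case
$$\overline\gamma=\iota_v(g_\gamma),\quad\text{where}\quad g_\gamma=t_v(u_v)\,\gamma_0\,t_v(u'_v)^{-1}\in G_v.$$
Therefore $\iota$ is surjective.

Finally, send the generators of the first kind to $1\in\Pi$ and those of the second kind to $g_\gamma\in\Pi$. This respects the relations (\ref{square}). If one of the two substitutions is of the first kind, both sides have the same image. If both take place in one word $u_v$, the relation holds in $G_v$. If they take place in $u_v$ and $u_{v'}$ with $v\neq v'$, then $v$ and $v'$ lie on a path, so $G_v$ and $G_{v'}$ commute in $\Pi$. We obtain a homomorphism $G\to\Pi$ that sends $\iota_v(g)$ to $g$. Therefore $\iota$ is injective.
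\end{proof}

\section{The obstruction in terms of crossing types}\label{obstr}

From now on $G=D(\Pres,w)$ is an arbitrary diagram group.

\subsection{Connected elements}
A diagram is \emph{spherical} if its source equals its target. Let $|\Delta|$ be the length of $\Delta$ with respect to the generators of the groupoid and their inverses. A non-trivial spherical diagram $A$ is \emph{simple} if $|A^k|=k|A|$ for all $k\geq1$ and $A$ is not a sum of two diagrams with non-empty sources. A \emph{normal form} is a sum
$$\eps(u_0)+A_1+\eps(u_1)+\cdots+A_k+\eps(u_k),$$
where $k\geq 0$, the $A_i$ are simple, and the words $u_i$ may be empty. We use the following results of Guba and Sapir \cite{GS1}. Part (i) follows from the uniqueness of reduced diagrams. The other parts are in Section~15 of \cite{GS1}; see, in particular, 15.14, 15.15 and 15.35.

\begin{thm}\label{GS}
In the diagram groupoid of any semigroup presentation:
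\begin{itemize}
\item[(i)] the sum $D(u)\times D(v)\to D(uv)$ is injective;
\item[(ii)] every spherical diagram is conjugate to a normal form;
\item[(iii)] if a diagram $\Theta$ conjugates one normal form to another, then both have the same $k$, and $\Theta$ is a sum of $2k+1$ diagrams, each conjugating a summand of the first form to the corresponding summand of the second;
\item[(iv)] the centralizer in $D(z)$ of a simple diagram $A\in D(z)$ is infinite cyclic.
\end{itemize}
\end{thm}

A sum of spherical diagrams can be brought to a normal form one summand at a time. In particular, the number $k$ is additive.

Call $g\in G$ \emph{connected} if its normal form has $k=1$. An expression
$$g=\Theta\,(\eps(u)+A+\eps(v))\,\Theta^{-1},$$
with $\Theta\colon w\to uzv$ and $A\in D(z)$ simple, is a \emph{chart} for $g$. By Theorem~\ref{GS}, the centralizer of $g$ in $G$ is a direct product
$$L(g)\times Z(g)\times R(g),$$
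whose factors come, respectively, from $D(u)$, from the cyclic centralizer of $A$, and from $D(v)$. By (iii), these factors do not depend on the chart.

For connected $g$ and $h$, write $g<h$ if $g\in L(h)$. A \emph{common chart} for the ordered pair $(g,h)$ is a diagram $\Theta\colon w\to uzyz'v$ such that
$$\Theta^{-1}g\Theta=\eps(u)+A+\eps(yz'v),\qquad \Theta^{-1}h\Theta=\eps(uzy)+B+\eps(v),$$
with $A$ and $B$ simple.

\begin{lem}\label{order}
Let $g$ and $h$ be connected.
\begin{itemize}
\item[(i)] The conditions $g\in L(h)$ and $h\in R(g)$ are both equivalent to the existence of a common chart for $(g,h)$. The relation $<$ is a strict partial order.
\item[(ii)] The elements $g$ and $h$ commute if and only if $g<h$, or $h<g$, or $h\in Z(g)$.
\item[(iii)] Each non-trivial element of $Z(g)$ is connected and has the same subgroups $L$, $Z$ and $R$ as $g$.
\end{itemize}
\end{lem}

\begin{proof}
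If $g\in L(h)$, then $g$ takes the form $X+\eps+\eps$ in a chart for $h$. The normal form of $X$ has one simple summand, so normalizing $X$ produces a common chart. The case $h\in R(g)$ is symmetric. Conversely, a common chart shows that $g\in L(h)$, that $h\in R(g)$ and that $L(g)\subseteq L(h)$. The last inclusion gives transitivity. Also $g\notin L(g)$, since $g\in Z(g)$. This proves (i).

If $h$ commutes with $g$, it takes the form $X_1+X_2+X_3$ in a chart for $g$. Since $k$ is additive, only one $X_i$ is non-trivial. This proves (ii).

For (iii), let $B\in D(z)$ be non-trivial and commute with the simple diagram $A\in D(z)$, and let $\Psi^{-1}B\Psi$ be a normal form. By Theorem~\ref{GS}(iii), $\Psi^{-1}A\Psi$ is a sum of spherical diagrams, one for each summand of this form. If two of them had non-empty sources, $A$ would have a normal form with $k\geq2$ or with a non-empty $u_i$, contrary to the same statement. Hence $\Psi^{-1}B\Psi$ is simple. So $\Theta(\eps+\Psi+\eps)$ is a chart for the element of $Z(g)$ defined by $B$, and it gives the same $L$ and $R$. The centralizers of $A$ and $B$ in $D(z)$ are abelian and each contains both diagrams, so they coincide.
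\end{proof}

By this lemma, $<$ is also a partial order on the cyclic subgroups $Z(g)$, and two distinct such subgroups commute exactly when they are comparable.

The simple summands of a normal form express any $g\in G$ as a product $g_1\cdots g_k$ of connected elements with $g_1<\cdots<g_k$. We call them the \emph{components} of $g$. By Theorem~\ref{GS}(iii), an element that commutes with $g$ commutes with every $g_i$. Applying this twice, we see that the components of two commuting elements commute with each other.

\subsection{Types}
A \emph{cut} is a pair $([u],[v])$ with $[uv]=[w]$. The cuts are preordered by the relations
$$([u],[yv])\leq([uy],[v]).$$
A chart $\Theta\colon w\to uzv$ for a connected element $g$ determines the triple $([u],[z],[v])$, which we call the \emph{type} of $g$. Like a crossing type in \cite{M}, it records what lies on either side of $g$ and forgets how it is arranged. By Theorem~\ref{GS}(iii), the type depends only on the conjugacy class of $g$. It gives two cuts,
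$$g^-=([u],[zv])\quad\text{and}\quad g^+=([uz],[v]).$$

\begin{lem}\label{types}
For connected $g$ and $h$, we have $g^+\leq h^-$ if and only if $g'<h$ for some conjugate $g'$ of $g$.
\end{lem}

\begin{proof}
A common chart for $(g',h)$ shows that $g^+\leq h^-$. Conversely, let charts for $g$ and $h$ end in $uzv$ and $u'z'v'$. If $g^+\leq h^-$, there is a word $y$ with $[u']=[uzy]$ and $[v]=[yz'v']$. Composing the charts with diagrams $v\to yz'v'$ and $u'\to uzy$, we get charts $\Theta_1$ for $g$ and $\Theta_2$ for $h$ which both end in $uzyz'v'$. Then $\Theta_2$ is a common chart for $(g',h)$, where $g'=(\Theta_2\Theta_1^{-1})\,g\,(\Theta_2\Theta_1^{-1})^{-1}$.
\end{proof}

\subsection{From diagrams to planar braids}
Let $\PBgr_m$ be the groupoid of planar braids with strands labelled $1,\ldots,m$. It is the part of the diagram groupoid of (\ref{comm}), with $n=m$, whose objects are the orderings of the labels. A crossing has \emph{type} $(I_1,I_2,I_3)$ if it involves the two strands in $I_2$, with $I_1$ to its left and $I_3$ to its right. It is \emph{essential} if some element of $I_3$ exceeds both elements of $I_2$. Any two orderings are joined by exactly one braid without essential crossings \cite[Lemma~4]{M}.

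Let $\omega$ count the crossings of type $(\{3,\ldots,m\},\{1,2\},\emptyset)$, with the sign $+$ when strand $2$ becomes the rightmost strand and $-$ when strand $1$ does. The relations (\ref{square}) preserve the types and the signs of crossings, so $\omega$ is a functor $\PBgr_m\to\Z$.

The next lemma says that a zigzag of connected elements cannot close up while their types go around a crown.

\begin{lem}\label{crown}
Let $m\geq3$, and let $a_i,b_i$, $i\in\Z/m$, be connected elements such that $a_i^+\leq b_j^-$ exactly when $j\in\{i-1,i\}$. Let $N$ be a positive multiple of $m$. Then there are no elements $a'_i,b'_i$, $i\in\Z/N$, conjugate to $a_{i\bmod m}$ and $b_{i\bmod m}$ respectively, such that $a'_i<b'_{i-1}$ and $a'_i<b'_i$ for all $i$.
\end{lem}

\begin{proof}
Identify $\Z/m$ with $\{1,\ldots,m\}$. For a cut $c$, put
$$S(c)=\{j: c\leq b_j^-\}.$$
This set decreases as $c$ increases. By hypothesis, $S(a_i^+)=\{i-1,i\}$. The set $S(b_i^-)$ contains $i$ and lies in $S(a_i^+)\cap S(a_{i+1}^+)$. Since $m\geq3$, we get $S(b_i^-)=\{i\}$.

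We construct a functor $\Phi$ from the component of $w$ in the diagram groupoid to $\PBgr_m$. The prefixes of a word $x$ with $[x]=[w]$ determine cuts $c_0\leq\cdots\leq c_l$, and $S(c_0)=\{1,\ldots,m\}$. Let $\Phi(x)$ be the ordering that lists the sets
$$S(c_0)\setminus S(c_1),\quad\ldots,\quad S(c_{l-1})\setminus S(c_l),\quad S(c_l)$$
one after another, each in decreasing order. Every $S(c_k)$ is a final segment of $\Phi(x)$.

A generator $[u,r,v]$ changes none of the cuts inside or at the ends of $u$ and $v$. So the orderings of its source and its target differ only within the block
$$S([u],[r_-v])\setminus S([ur_-],[v]).$$
Send this generator to the braid which is straight outside the block and which, on the block considered by itself, has no essential crossings. The braid on the block depends only on its two orderings. Substitutions in disjoint parts of a word act on disjoint blocks, so the relations (\ref{square}) are respected and $\Phi$ is a functor. By construction it has the following property:

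\smallskip
$(*)$ if a diagram is a sum of two diagrams with sources $u$ and $v$, then its image can be drawn so that no strand in $S([u],[v])$ crosses a strand outside this set.
\smallskip

Suppose that the elements $a'_i,b'_i$ exist. Choose common charts $\Theta_i$ for $(a'_i,b'_{i-1})$ and $\Psi_i$ for $(a'_i,b'_i)$. The target of $\Theta_i$ has $b_{i-1}^-$ among its cuts, so its ordering ends with $i-1$. Similarly, the ordering of the target of $\Psi_i$ ends with $i$. Here and below, labels are read modulo $m$.

Both $\Psi_i$ and $\Theta_{i+1}$ are charts for $b'_i$. By Theorem~\ref{GS}(iii), $\Psi_i^{-1}\Theta_{i+1}$ splits as a sum at the cut $b_i^-$. By $(*)$, the rightmost strand of its image takes part in no crossing. Hence
$$\omega\Phi(\Psi_i^{-1}\Theta_{i+1})=0.$$
Both $\Theta_i$ and $\Psi_i$ are charts for $a'_i$, so $\Theta_i^{-1}\Psi_i$ splits at the cut $a_i^+$. In its image the strands $i-1$ and $i$ occupy the last two positions throughout. The rightmost strand is $i-1$ at the start and $i$ at the end. Hence $\omega\Phi(\Theta_i^{-1}\Psi_i)$ equals $1$ if $i\equiv 2\pmod m$, and $0$ otherwise.

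Adding up, we find that $\omega\Phi$ takes the value $N/m$ on
$$(\Theta_1^{-1}\Psi_1)(\Psi_1^{-1}\Theta_2)\cdots(\Theta_N^{-1}\Psi_N)(\Psi_N^{-1}\Theta_1).$$
This product is an identity morphism, which is a contradiction.
\end{proof}

\subsection{Connected generators}
If $G=A(\Gamma)$, the vertices of $\Gamma$ need not be connected elements. A dimension count allows us to replace them by connected ones.

\begin{lem}\label{gens}
Suppose that $G=A(\Gamma)$. There are connected elements $s_v$, $v\in V$, with the following properties. If $u$ and $v$ are adjacent, then $s_u<s_v$ or $s_v<s_u$. If they are distinct and not adjacent, then no conjugate of $s_u$ commutes with $s_v$.
\end{lem}

\begin{proof}
Write $\widetilde g$ for the class of $g$ in $H_1(G,\Q)$, which has the basis $\widetilde v$, $v\in V$. Each $\widetilde v$ is the sum of the classes of the components of $v$. By multilinearity of the determinant, we can choose one component $s_v$ of each $v$ so that the $\widetilde s_v$ also form a basis. If $u$ and $v$ are adjacent, then $s_u$ and $s_v$ commute and lie in no common cyclic group. They are therefore comparable, by Lemma~\ref{order}.

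Let $W\subseteq\bigwedge^2H_1(G,\Q)$ be spanned by the $\widetilde u\wedge\widetilde v$ with $u,v$ adjacent. If $g$ and $h$ commute, then $\widetilde g\wedge\widetilde h\in W$. Indeed, for distinct non-adjacent $u$ and $v$, the retraction of $G$ onto the free group $\langle u,v\rangle$ takes $g$ and $h$ into a cyclic subgroup, so the coefficient of $\widetilde u\wedge\widetilde v$ in $\widetilde g\wedge\widetilde h$ is zero.

The products $\widetilde s_u\wedge\widetilde s_v$, one for each pair of vertices, form a basis of the exterior square. Those indexed by the edges lie in $W$ and their number is $\dim W$, so they span $W$. The remaining ones thus lie outside $W$. As conjugate elements have the same class, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{product} shows that (b) implies (c). Since $\Z\cong\PP_3$ is a diagram group, (c) implies (a).

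Assume (a). By Lemma~\ref{gens}, $\Gamma$ is the comparability graph of the set of the $s_v$, ordered by $<$. Suppose that this poset contains a crown $a_i,b_i$, $i\in\Z/m$. By Lemmas~\ref{types} and~\ref{gens}, we have $a_i^+\leq b_j^-$ exactly when $j\in\{i-1,i\}$. This contradicts Lemma~\ref{crown} with $N=m$, $a_i'=a_i$ and $b_i'=b_i$. So there is no crown, and (b) holds.
\end{proof}

\subsection{The groups $\PP_n$ with $n\geq7$}
Let $G=\PP_n$ with $n\geq 7$. A cut is now a partition of the strands into a left part and a right part, and cuts are ordered by inclusion of the left parts. The groups $\PP_1$ and $\PP_2$ are trivial, while $\PP_3$ and $\PP_4$ are free of ranks $1$ and $7$; see \cite{M}. Thus a simple diagram has at least three strands, and any three strands carry one.

Call a connected element \emph{left} if it has a chart in which the simple summand occupies the first three positions, and \emph{right} if it occupies the last three. Suppose that $H=A(\Gamma)$ has finite index in $\PP_n$. The graph $\Gamma$ is finite, since $H$ is finitely generated.

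\begin{lem}\label{vertex}
Every left or right element $g$ is conjugate, by an element of $H$, to an element $g'$ such that $Z(g')$ contains a vertex of $\Gamma$.
\end{lem}

\begin{proof}
By symmetry, we may take $g$ to be left. After a conjugation by an element of $H$, a generator $h$ of $Z(g)\cap H$ is cyclically reduced in $A(\Gamma)$. Work in a chart for $g$, and let $P[i,j]$ be the subgroup of pure braids that involve only the positions from $i$ to $j$. Then $Z(g)=P[1,3]$. Put $K=H\cap P[4,n]$.

We claim that any $f\in\PP_n$ which commutes with $[K,K]$ lies in $P[1,3]$. Passing to components, we may assume that $f$ is connected. Let $3\leq j\leq n-4$, and let $E=K\cap P[j+1,j+4]$; this is a non-abelian free group. A non-trivial $k\in[E,E]$ is conjugate, as a braid on four strands, to a simple diagram. Otherwise its normal form would consist of a simple diagram on three strands and a straight strand, and erasing that strand would give a homomorphism $E\to\PP_3\cong\Z$ that does not vanish on $k$. So $k$ is connected, with
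$$L(k)=P[1,j]\quad\text{and}\quad R(k)=P[j+5,n].$$
Since $[E,E]$ is not cyclic, we can choose $k\notin Z(f)$. By Lemma~\ref{order}, $f$ then lies in $P[1,j]$ or in $P[j+5,n]$. For $j=n-4$ the second group is trivial, and in general it meets $P[1,j+1]$ trivially. Downward induction on $j$ gives $f\in P[1,3]$, as claimed.

By Servatius's centralizer theorem \cite{S}, the centralizer of $h$ in $H$ is the direct product of an abelian group and the subgroup generated by the vertices adjacent to all the vertices that occur in $h$. This centralizer contains $K$, so its second factor contains $[K,K]$. Any vertex that occurs in $h$ therefore commutes with $[K,K]$, and lies in $Z(g)$ by the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
Identify $\Z/3$ with $\{1,2,3\}$. Let $a_i$ be a left element on the strands $\{i,4,5\}$, and let $b_j$ be a right element on the strands $\{j+2,6,7\}$, where $j+2$ is computed in $\Z/3$. We have $a_i^+\leq b_j^-$ exactly when these triples are disjoint, that is, when $j\in\{i-1,i\}$. By Lemma~\ref{types} there is an infinite zigzag
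$$b''_0>a''_1<b''_1>a''_2<b''_2>\cdots$$
of conjugates of these elements, with the indices read modulo $3$.

Apply Lemma~\ref{vertex} to each term. We obtain elements $a'_i,b'_i$ and vertices $u_i\in Z(a'_i)$ and $v_i\in Z(b'_i)$. For $j\in\{i-1,i\}$, the vertices $u_i$ and $v_j$ have commuting conjugates in $H$. They must then commute, since otherwise $H$ would retract onto the free group on them. Now $L(u_i)$ is trivial while $L(v_j)\cong\PP_{n-3}$ is not, so Lemma~\ref{order} leaves only the possibility $u_i<v_j$. Hence $a'_i<b'_j$.

Since $\Gamma$ is finite, $v_k=v_l$ for some multiples $k<l$ of $3$. Then $Z(b'_k)=Z(b'_l)$, so $a'_l<b'_k$. The zigzag $b'_k>a'_{k+1}<\cdots>a'_l<b'_k$ is closed, contrary to Lemma~\ref{crown}.
\end{proof}

\section{A right-angled Artin group that lies in no diagram group}

The proof of Theorem~\ref{noembed} uses only the order on connected elements. Let $c=(c_i)_{i\in\Z/7}$ be a tuple of elements of a group. A \emph{string} of length $N\geq 0$ for $c$ is a sequence $g_1,\ldots,g_N$ of elements of the group, with a colour in $\Z/7$ assigned to each index, such that:
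\begin{itemize}
\item $g_j$ and $g_k$ commute whenever $|j-k|\geq2$;
\item $c_i$ is the product, in order, of the $g_j$ whose index has colour $i$.
\end{itemize}
With the convention $[a,b]=aba^{-1}b^{-1}$, define a new tuple $\psi(c)$ by
$$\psi(c)_i=[[c_i,c_{i+1}],c_{i+3}].$$
The sets $\ell_i=\{i,i+1,i+3\}$ are the lines of the Fano plane, so any two of them have exactly one common element.

\begin{lem}\label{descent}
If $c$ has a string of length $N\geq1$, then $\psi(c)$ has a string of length less than $N$.
\end{lem}

\begin{proof}
Multiplying together neighbours of the same colour, we may assume that consecutive indices have different colours. An \emph{$i$-run} is a maximal interval of indices whose colours lie in $\ell_i$. Terms from different $i$-runs commute. Hence $\psi(c)_i$ is the product over the $i$-runs $J$ of the elements $g_J$, where $g_J$ is the same double commutator computed from the terms in $J$ alone. If one of the three colours is missing from $J$, then $g_J=1$. Discard such runs, for all $i$.

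Each remaining run has at least three indices. Two of them share at most one index: runs for the same line are disjoint, and two consecutive indices carry two colours, which lie on only one line. So the remaining runs can be numbered $J_1,\ldots,J_{N'}$ in such a way that
$$\min J_{k+1}\geq\max J_k\geq\min J_k+2.$$
It follows that $N'<N$ and that $\min J_l\geq\max J_k+2$ for $l\geq k+2$. Give each $i$-run the colour $i$. Then $g_{J_1},\ldots,g_{J_{N'}}$ is a string for $\psi(c)$.
\end{proof}

\begin{lem}\label{string}
Let $x_i,y_i$, $i\in\Z/7$, be elements of a diagram group such that $y_i$ commutes with $x_j$ and $y_j$ for $j\neq i$. Then the tuple $c_i=[x_i,y_i]$ has a string.
\end{lem}

\begin{proof}
Let $X_i$ be the finite set of the subgroups $Z(g)$, where $g$ is a component of $x_i$ or of $y_i$. Join two members of $X_i$ if they do not commute. Call a connected component of this graph a \emph{cluster of colour $i$} if it has more than one member. Members of different connected components commute, and an isolated member is abelian. So $c_i$ is a product of commuting elements $g_C$, one for each cluster $C$ of colour $i$, where $g_C$ lies in the subgroup generated by $C$.

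The components of $x_i$ commute with each other. Hence each cluster $C$ of colour $i$ contains a member $Y_C$ that comes from a component of $y_i$. Let $C'$ be any other cluster, of any colour $j$. Then $Y_C$ commutes with every member of $C'$. For $j=i$ this holds by the definition of clusters, and for $j\neq i$ it holds because $y_i$ commutes with $x_j$ and $y_j$. No member of $C'$ commutes with all of $C'$, so $Y_C\notin C'$. Thus every member of $C'$ is strictly below or strictly above $Y_C$. By transitivity, those below commute with those above. As $C'$ is connected, it lies entirely on one side of $Y_C$.

In particular, the clusters of all colours can be numbered $C_1,\ldots,C_N$ so that $Y_{C_1}<\cdots<Y_{C_N}$. If $k\geq j+2$, then all of $C_j$ lies below $Y_{C_{j+1}}$ and all of $C_k$ lies above it, so $g_{C_j}$ and $g_{C_k}$ commute. Therefore $g_{C_1},\ldots,g_{C_N}$ is a string for $c$.
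\end{proof}

\begin{proof}[Proof of Theorem~\ref{noembed}]
Let $A$ be the group in the statement, and let $c_i=[x_i,y_i]$. If $A$ is a subgroup of a diagram group, then by Lemmas~\ref{string} and~\ref{descent} some iterate $\psi^k(c)$ has a string of length $0$, so all its entries are trivial. We show that, on the contrary, every $\psi^k(c)$ is a basis of a free subgroup of $A$.

Let $E$ be the free group on the symbols $x_{i,n}$, with $i\in\Z/7$ and $n\in\Z$. Let the $i$th generator of $\Z^7$ act on $E$ by sending $x_{i,n}$ to $x_{i,n+1}$ and fixing $x_{j,n}$ for $j\neq i$. There is a homomorphism $A\to E\rtimes\Z^7$ which takes $x_i$ to $x_{i,0}$ and $y_i$ to that generator. It takes $c_i$ to $x_{i,0}x_{i,1}^{-1}$, so the $c_i$ freely generate a free group.

Suppose now that a tuple $d$ freely generates a free group. The fourteen elements $\psi(d)_i^{\pm1}$ are reduced words of length $10$ in $d$. They begin with $d_id_{i+1}$ for the exponent $+1$ and with $d_{i+3}d_i$ for the exponent $-1$, and these fourteen prefixes are distinct. In a reduced product of such elements, each factor therefore loses at most one letter at either end. So the product is non-trivial, and $\psi(d)$ freely generates a free group as well. Induction on $k$ completes the proof.
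\end{proof}

We do not know how small a graph can replace the one in Theorem~\ref{noembed}, and we do not have a description of all the right-angled Artin subgroups of diagram groups.

\end{document}
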